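\documentclass{article}
\usepackage{amssymb,amsmath,theorem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\newtheorem{caveat}{Caveat}
\theorembodyfont{\upshape}
\newtheorem{defn}[prop]{Definition}
\newtheorem{numex}[prop]{Example}
\newtheorem{rmk}{Remark}
\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
{\nolinebreak $\Box$ \end{trivlist}}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\hh}{{\mathbb H}}
\newcommand{\Gm}{{\cc^\ast}}
\newcommand{\Gg}{{\mathfrak g}}
\newcommand{\nN}{{\cal N}}
\newcommand{\cC}{{\cal C}}
\renewcommand{\O}{{\cal O}}
\renewcommand{\tilde}{\widetilde}
\newcommand{\git}{/\!\!/}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\ch}{\mathop{\rm ch}\nolimits}
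\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\ad}{{\rm ad}}

\title{On the Hodge Theory of Holomorphic Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We prove the Hodge theorem for holomorphic Artin stacks. Consider a
smooth stack whose good moduli space is compact K\"ahler, or more
generally in Fujiki's class $\cC$. If the generic closed point has
finite or semisimple stabilizer, then the Hodge to de Rham spectral
sequence degenerates, the cohomology has a Hodge decomposition, and the
de Rham algebra is formal.

For other generic stabilizers the same holds if the stack has a {\em
polarization}, which is a purely topological class of degree four.
Without it, both degeneration and decomposition can fail, even over a
projective moduli space.

The stack need not be algebraic, nor a global quotient.
\end{abstract}
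\tableofcontents

\section{Introduction}

The subject of this paper is the degeneration of the Hodge to de Rham
spectral sequence for smooth Artin stacks in the holomorphic category.

\subsubsection*{K\"ahler manifolds}

A compact K\"ahler manifold has three properties which a general compact
complex manifold lacks. Its Hodge to de Rham spectral sequence
degenerates at $E_1$. The resulting filtration is opposed to its complex
conjugate. Its de Rham algebra is formal \cite{DGMS}. The first two
properties turn the spectral sequence into a formula for topological
cohomology in terms of coherent cohomology.

\subsubsection*{Stacks}

Behrend \cite{B} studies the spectral sequence
\begin{equation}\label{hdr}
E_1^{p,q}=\hh^q(X,\Lambda^pL_X)\Longrightarrow H^{p+q}(X,\cc)
\end{equation}
of a stack $X$, and refines it for stacks with a cofoliation. His aim is
to describe the topology of $X$ by coherent data. This leaves the
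question of which stacks behave like compact K\"ahler manifolds.

Properness of $X$ is too strong a requirement, because it excludes linear
stabilizers of positive dimension. Finite dimensionality of the
$E_1$-terms is too weak, as the classifying stack of the additive group
shows. The natural requirement is that $X$ have a compact {\em good
moduli space}.

\subsubsection*{Earlier work}

Teleman \cite{T} proved degeneration for quotients of smooth varieties
with a complete Kirwan--Ness stratification, and for stacks of bundles on
a curve. Halpern-Leistner and Pomerleano \cite{HLP} obtained a
noncommutative version. Kubrak and Prikhodko \cite{KP} proved
degeneration for algebraic stacks with a suitable arithmetic model, by
reduction modulo primes. Kinjo \cite{Kin} proved that the mixed Hodge
structure of a smooth algebraic stack with affine diagonal and proper
good moduli space is pure. On the analytic side, Lillywhite \cite{Li}
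proved a Hodge decomposition for the equivariant cohomology of a compact
K\"ahler manifold with a Hamiltonian action.

These arguments use an algebraic structure or a global group action. A
holomorphic stack need have neither, even if its moduli space is a
projective surface.

\subsubsection*{This paper}

Let $X$ be a holomorphic stack whose good moduli space $M$ is compact and
in class $\cC$. Assume that $X$ has a polarization, in the sense
explained below. We prove (Theorem~\ref{main}) that (\ref{hdr})
degenerates at $E_1$, and that there is a canonical decomposition
\begin{equation}\label{dec}
H^k(X,\cc)=\bigoplus_{p+q=k}H^{p,q}\,,\qquad
\overline{H^{p,q}}=H^{q,p}\,,\qquad
H^{p,q}\cong\hh^q(X,\Lambda^pL_X)\,.
\end{equation}
It follows that the de Rham algebra of $X$ is formal
(Corollary~\ref{formal}).

\subsubsection*{Polarizations}

A {\bf polarization} is a class in $H^4(X,\qq)$ which is positive
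definite on the connected centre of the identity component of the
stabilizer of a generic closed point. If this stabilizer is finite or
semisimple, the zero class will do, however large the special stabilizers
are. Every quotient by a reductive group has a polarization.

The hypothesis cannot be dropped. We give a gerbe over a projective
surface for which (\ref{hdr}) does not degenerate (Example~\ref{fail}).
For $\Gm$-gerbes over stacks with finite generic stabilizer, the usual
shape of a moduli stack of sheaves, the hypothesis is necessary as well
as sufficient (Proposition~\ref{sharp}).

\subsubsection*{The method}

We blow up the locus of largest stabilizers, following Kirwan \cite{K2}
(see Edidin and Rydh \cite{ER} for algebraic stacks). The blow-up is the
union of an open substack with smaller stabilizers and finitely many
unstable strata. We compute the Hodge cohomology supported on a stratum
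by an analytic form of Teleman's weight argument \cite{T}, and we glue
using the Euler class criterion of Atiyah and Bott \cite{AB}. The use of
degree four classes as norms on cocharacters is taken from
Halpern-Leistner \cite{HL}.

Two points need care in the absence of a global group. First, the strata
must again have moduli spaces in class $\cC$. We define them by the trace
form of the normal bundle, which supplies the necessary ample line
bundles. Second, the induction ends with gerbes over orbifolds. These may
have infinite order, and so carry no faithful vector bundle. Here the
polarization provides classes which take the place of the missing Chern
classes.

\subsection{Notation}

\subsubsection*{General setup}

A {\em stack} is the stack associated to a groupoid of complex manifolds
whose source and target maps are submersions, as in \cite{B}. In
particular, all stacks are smooth. Reductive groups are complex algebraic
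and may be disconnected. We write $G^0$ for the identity component of
$G$, and $\Gg$ for its Lie algebra. Cohomology has complex coefficients
unless others are shown.

\subsubsection*{Forms and currents}

Let $X_\bullet$ be the simplicial manifold of a presentation of $X$. The
total complex $A(X)$ of smooth complex valued forms on $X_\bullet$
computes $H^\ast(X)$. It has a real structure, and a filtration $F$ by
holomorphic degree. The spectral sequence of $F$ has $E_1$-term
$$H^q(X,\Omega^p):=H^q(X_\bullet,\Omega^p_{X_\bullet})\,.$$
This is the cohomology of the big sheaf $\Omega^p$. It equals
$\hh^q(X,\Lambda^pL_X)$, and the spectral sequence is (\ref{hdr}); see
\cite[Section~1]{B}. Being sheaf cohomology, it satisfies descent for
smooth representable epimorphisms, with or without supports.

The face maps of $X_\bullet$ are submersions, so currents form a complex
as well. By the Dolbeault lemma it is filtered quasi-isomorphic to
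$A(X)$. Currents can be pushed forward along proper representable
morphisms. This operation is real, and commutes with smooth pullback.

\subsubsection*{Quotient stacks}

Let a reductive group $G$ act on a Stein manifold $W$. Vector bundles on
$[W/G]$ have no higher cohomology: all $G^n\times W$ are Stein, and
averaging over a maximal compact subgroup contracts the \v Cech complex.
Hence $H^\ast([W/G],\Omega^p)$ is the cohomology of the Cartan complex
\begin{equation}\label{cartan}
\Omega^p(W)^G\longrightarrow(\Omega^{p-1}(W)\otimes\Gg^\vee)^G
\longrightarrow(\Omega^{p-2}(W)\otimes S^2\Gg^\vee)^G
\longrightarrow\cdots
\end{equation}
In particular, $H^q(BG,\Omega^p)=0$ for $p\ne q$, and
$$H^{2k}(BG)=F^kH^{2k}(BG)=H^k(BG,\Omega^k)=(S^k\Gg^\vee)^G\,.$$

\subsubsection*{The class $\cC$}

A reduced compact complex space is in {\em class} $\cC$ if it is a
holomorphic image of a compact K\"ahler manifold. Compact K\"ahler spaces
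and Moishezon spaces are examples. We use two known facts.

(C1) A reduced space which is projective over a space in $\cC$ is in
$\cC$. This includes closed subspaces and finite covers \cite{F}.

(C2) Let $M$ be in $\cC$ and have finite quotient singularities. Let
$\tilde\Omega^\bullet$ be the resolution of $\cc_M$ by invariant
holomorphic forms in orbifold charts. Then the spectral sequence
$H^q(M,\tilde\Omega^p)\Rightarrow H^{p+q}(M)$ degenerates at $E_1$, and
defines a Hodge structure of weight $k$ on $H^k(M,\rr)$. This is
\cite[Section~2.5]{PS}, since $M$ is bimeromorphic to a K\"ahler manifold
\cite{V}.

\section{Polarized Stacks}

\subsection{Definition}

\begin{defn}
A morphism $\pi:X\to M$ to a reduced Hausdorff complex space is a {\bf
good moduli space} if every $m\in M$ has a neighbourhood $U$ over which
$\pi$ has the form $[W/G]\to U$. Here $G$ is reductive, $U$ is open in
$V\git G$ for a representation $V$ of $G$, the set $W\subset V$ is the
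preimage of $U$, and $0\in W$ maps to $m$.

We call $[W/G]$ a {\bf chart} centred at $m$. We call $X$ {\bf good} if
it has a good moduli space which is compact and in class $\cC$.
\end{defn}

By the holomorphic slice theorem \cite{Sn}, it is equivalent to ask that
$\pi$ be locally of the form $[W/G]\to W\git G$ for Stein $G$-manifolds
$W$. A good moduli space is universal for maps to complex spaces. So good
moduli spaces constructed locally over a base will glue.

The group of a chart centred at $m$ is the stabilizer $G_m$ of the closed
point over $m$. Taking $U$ to be a weighted polydisc, we always arrange
that $W$ is Stein and star shaped. Then $H^\ast([W/G],\qq)=H^\ast(BG,\qq)$.

Let $\theta\in H^4(X,\qq)$, and let $\lambda$ be a cocharacter of the
stabilizer of a point of $X$. It defines a morphism $B\Gm\to X$. We write
the pullback of $\theta$ as $\theta(\lambda)u^2$, where $u$ generates
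$H^2(B\Gm,\zz)$. In a chart, $\theta(\lambda)$ is given by a single
$G$-invariant quadratic form on $\Gg$.

\begin{defn}
The class $\theta$ is a {\bf polarization} if, for all $m$ in a dense
subset of $M$, we have $\theta(\lambda)>0$ for every nontrivial central
cocharacter $\lambda$ of $G_m^0$. It is a {\bf strong polarization} if
$\theta(\lambda)>0$ for all nontrivial cocharacters of all stabilizers.
\end{defn}

Strong polarizations pull back along representable morphisms.

\subsubsection*{The locus of largest stabilizers}

Let $X$ be good and connected. Let $d$ be the largest dimension of a
stabilizer, and $Z\subset X$ the locus where it is attained. A chart with
$\dim G<d$ does not meet $Z$. In a chart with $\dim G=d$, decompose the
representation as
$$V=V_0\oplus N\,,\qquad V_0=V^{G^0}\,.$$
Then $Z$ is $[W_0/G]$, where $W_0=W\cap V_0$. Thus $Z$ is a smooth closed
substack. It is good by (C1), with moduli space $\pi(Z)$. Its normal
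bundle $\nN$ has fibre $N$. Either $Z=X$, or $Z$ is nowhere dense.

\begin{lem}\label{strong}
If $X$ has a polarization, then $Z$ has a strong polarization.
\end{lem}
\begin{pf}
The Lie algebras of the stabilizers form a vector bundle $\Gg_Z$ on $Z$.
Put $\psi=\ch_2(\nN)+\ch_2(\Gg_Z)$, and let $\theta$ be the polarization.
In a chart, consider $\psi$ and $\theta$ as rational quadratic forms on
the cocharacters of a maximal torus of $G$.

The form $\psi$ is positive semidefinite. If $\psi(\lambda)=0$, then
$\lambda$ is central in $G^0$ and acts trivially on $V$. So it is a
central cocharacter of $G_w^0$ for every $w\in W$. Therefore $\theta$ is
positive definite on the null space of $\psi$, and $\theta+a\psi$ is
positive definite for large integers $a$. Finitely many charts cover $Z$,
so one $a$ serves for all.
\end{pf}

\subsection{Examples}

\begin{numex}
If $G_m^0$ is trivial or semisimple for generic $m$, then $\theta=0$ is a
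polarization.
\end{numex}

\begin{numex}\label{quot}
Let $X=[Y/G]$ with $G$ reductive. Then $\ch_2$ of a faithful
representation of $G$ is a strong polarization.
\end{numex}

\begin{numex}\label{gerbe}
Let $X\to Y$ be a gerbe banded by $\Gm$, where $X$ and $Y$ are good and
$Y$ has finite generic stabilizer. In the Leray spectral sequence, $u$
transgresses to the Dixmier--Douady class $\delta\in H^3(Y,\qq)$. If
$\delta=0$, then $u$ extends to $X$, and its square is a polarization.

For instance, let $Y$ be a K3 surface and take a class of infinite order
in $H^2(Y,\O^\ast)$. Then $X$ is polarized. But $\Gm$ acts trivially on
every vector bundle on $X$, because the determinant of a summand of
nonzero weight would make the class torsion. So $X$ is not a quotient by
a linear group.
\end{numex}

\subsection{Purity}

\begin{defn}
A stack $X$ is {\bf pure} if all $H^q(X,\Omega^p)$ are finite
dimensional, (\ref{hdr}) degenerates at $E_1$, and
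$$H^k(X)=F^pH^k(X)\oplus\overline{F^{k+1-p}H^k(X)}
\qquad\text{for all $k$ and $p$.}$$
\end{defn}

A pure stack satisfies (\ref{dec}), with
$H^{p,q}=F^p\cap\overline{F^q}$. Recall that degeneration is equivalent
to the injectivity of all maps $H^k(F^pA(X))\to H^k(X)$.

Call a morphism a {\bf Hodge equivalence} if it induces isomorphisms on
all $H^q(-,\Omega^p)$. It then induces a filtered quasi-isomorphism on
$A(-)$, so its source is pure if and only if its target is.

\begin{lem}\label{retract}
Let $f:Y\to X$ be a finite representable \'etale cover, or the blow-up of
a nowhere dense smooth closed substack. If $Y$ is pure, so is $X$.
\end{lem}
\begin{pf}
The maps $f^\ast$ and $f_\ast$ are real and preserve bidegrees. On each
component, $f_\ast f^\ast$ is a positive multiple of the inclusion of
forms into currents. All three conditions pass to direct summands.
\end{pf}

Let $i:S\to X$ be a smooth closed substack of codimension $c$. A current
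pushed forward from $S$ vanishes on $X\setminus S$. So $i_\ast$ defines
maps to cohomology with supports,
\begin{equation}\label{thom}
H^{q-c}(S,\Omega^{p-c})\longrightarrow H^q_S(X,\Omega^p)\,.
\end{equation}
If $c$ varies, we treat each component separately. We say that $S$ has
the {\bf Thom property} if all maps (\ref{thom}) are isomorphisms. For
submanifolds this usually fails, because of poles of higher order.

\begin{lem}\label{glue}
Suppose that $S$ has the Thom property, and that
$i_\ast:H^{\ast-2c}(S)\to H^\ast(X)$ is injective. If $S$ and
$X\setminus S$ are pure, so is $X$.
\end{lem}
\begin{pf}
By the Thom property, $i_\ast$ is a filtered quasi-isomorphism onto the
mapping fibre of restriction to $X\setminus S$, after shifting degree by
$2c$ and filtration by $c$. This gives finite dimensionality, and long
exact sequences
$$\cdots\to H^{k-2c}(F^{p-c}A(S))\to H^k(F^pA(X))\to
H^k(F^pA(X\setminus S))\to\cdots$$
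The first group injects into $H^{k-2c}(S)$, and so into $H^k(X)$.
Therefore these sequences break into short exact sequences. Comparing
with $p=0$, we see that $H^k(F^pA(X))\to H^k(X)$ is injective. The map
$F^p\oplus\overline{F^{k+1-p}}\to H^k$ is bijective for the two outer
terms, and hence for the middle one.
\end{pf}

\section{Unstable Strata}

In this section $X$ is good, connected and polarized, and $Z\ne X$. Fix a
strong polarization $\theta_Z$ of $Z$. Let $\tilde X$ be the blow-up of
$X$ along $Z$. Its exceptional divisor $E=\pp(\nN)$ is the bundle of
lines in $\nN$.

\subsection{Strata in a chart}

Take a chart centred at a point of $\pi(Z)$. Let $\bar\Gg\subset\End N$
be the image of $\Gg$. Call $\xi\in\bar\Gg$ {\em rational} if a positive
integer multiple of $\xi$ is the derivative of a cocharacter. Write
$N_\xi^{j}$ for its eigenspace of eigenvalue $j$, and $N_\xi^{\ge1}$ for
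the sum of those with $j\ge1$. Let $L_\xi\subset G$ be the centralizer of
$\xi$, and $P_\xi\supset L_\xi$ the associated parabolic subgroup, whose
Lie algebra is the sum of the nonnegative eigenspaces. For
$\ell\in\pp(N)$ put
$$\nu(\ell)=\inf\{\tr\xi^2\mid \xi\text{ rational, }
\ell\subset N_\xi^{\ge1}\}\,.$$
Thus $\nu(\ell)=\infty$ if and only if $\ell$ is semistable. If $\xi$
attains the infimum, we call it {\em optimal} for $\ell$.

We recall the theory of Kempf, Kirwan and Ness (\cite{Ke},
\cite[Sections 12, 13]{K1}, \cite{N}).

(K1) Every unstable $\ell$ has an optimal $\xi$, unique up to conjugation
by the unipotent radical of $P_\xi$. Finitely many conjugacy classes
occur. The sets $\{\nu\le t\}$ are Zariski closed.

(K2) The set $B_\xi$ of those $\ell\in\pp(N_\xi^1)$ for which $\xi$ is
optimal is the $L_\xi$-semistable locus for $\O(1)$ twisted by the
rational character $\eta\mapsto\tr(\xi\eta)/\tr\xi^2$. The set $Y_\xi$ of
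all $\ell$ for which $\xi$ is optimal is the preimage of $B_\xi$ under
the projection from $\pp(N_\xi^{\ge1})$.

(K3) The map $G\times^{P_\xi}Y_\xi\to\pp(N)$ is an isomorphism onto an
open and closed subset of $\{\nu=\tr\xi^2\}$.

These facts are usually stated for connected groups. They extend to $G$,
because the trace form is $G$-invariant. For the injectivity in (K3),
note that if $\ell$ and $g\ell$ lie in $Y_\xi$, then $\xi$ and
$g\xi g^{-1}$ are both optimal for $g\ell$, so that $g\in P_\xi$ by (K1).

\subsubsection*{The contracting cocharacter}

The $\theta_Z$-orthogonal complement of $\ker(\Gg\to\bar\Gg)$ gives a
$G$-equivariant splitting $\xi\mapsto\xi'$. It preserves rationality,
because $\theta_Z$ is rational. For optimal $\xi$, let
$\lambda:\Gm\to G$ be the injective cocharacter whose derivative is a
positive multiple of $\xi'$. By equivariance, $L=L_\xi$ is the
centralizer of $\lambda$. Conjugation by $\lambda(s)$ contracts $P=P_\xi$
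onto $L$ as $s\to0$.

The blow-up of $V$ along $V_0$ is $\tilde V=V_0\times\O(-1)$. We pull
$\nu$ back from $\pp(N)$ to $\tilde V$, and put
$$B=V_0\times B_\xi\,,\qquad Y=V_0\times\O(-1)|_{Y_\xi}\,,\qquad
\Sigma=G\cdot Y=G\times^PY\,.$$
Here $B$ lies in the zero section. The cocharacter $\lambda$ has positive
weight on the lines in $B_\xi$. So (K2) shows:
\begin{equation}\label{attract}
\parbox{0.85\textwidth}{$B$ is open in the fixed locus of $\lambda$ in
$\tilde V$, and $Y$ is the set of all points $y\in\tilde V$ whose limit
$r(y)=\lim_{s\to0}\lambda(s)y$ exists and lies in $B$.}
\end{equation}
Consequently, $\lambda$ has strictly negative weights on the normal
bundle of $\Sigma$ along $B$.

All these are algebraic varieties over $V\git G$. A subscript $U$ will
denote restriction to a classically open subset $U\subset V\git G$.

\subsection{Strata on stacks}

\begin{lem}
The functions $\nu$ in the charts, together with the value $\infty$ over
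$M\setminus\pi(Z)$, define a function on the points of $\tilde X$.
\end{lem}
\begin{pf}
On $E$, the definition involves only the representations of the
stabilizers on the fibres of $\nN$. So consider a point $x$ of
$X\setminus Z$, and the morphisms $f:[\cc/\Gm]\to X$ with $f(1)\cong x$
and $f(0)\in Z$. Such an $f$ gives an action of $\Gm$ on $\nN_{f(0)}$,
with generator $\eta_f$. Let $o_f$ be the order of vanishing of the
pullback of the ideal of $Z$. We claim that
\begin{equation}\label{intrinsic}
\nu(x)=\inf_f\ \tr(\eta_f^2)/o_f^2\,.
\end{equation}

As $\pi\circ f$ is constant, there is no such $f$ if $\pi(x)\notin\pi(Z)$.
For the same reason, $f$ factors through any chart containing $x$.

Now every $G$-bundle on $[\cc/\Gm]$ is induced by a cocharacter. Indeed,
the fibre over $0$ determines a cocharacter $\mu$. After twisting by
$\mu$, the action of $\Gm$ on the total space has a fixed point over $0$.
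Linearizing the action of the unit circle at this point gives an
equivariant holomorphic section near $0$, which extends by the action of
$\Gm$.

So $f$ has the form $s\mapsto\mu(s)(v,n)$, where $(v,n)\in V_0\oplus N$
represents $x$, and $o_f$ is the smallest weight of $\mu$ occurring in
$n$. Putting $\xi=\eta_f/o_f$, we recover the definition of $\nu$. This
proves (\ref{intrinsic}), whose right hand side involves no chart.
\end{pf}

By (K1) and compactness, $\nu$ takes finitely many values. Put
$$X'=\{\nu=\infty\}\,,\qquad S_t=\{\nu=t\}\quad\text{for $t<\infty$}\,.$$
Then $X'$ and $\{\nu\ge t\}$ are open in $\tilde X$, and $S_t$ is a
smooth closed substack of $\{\nu\ge t\}$.

Let $C_t\subset\pp(\nN)\times_Z\End\nN$ be the stack of pairs
$(\ell,\xi)$ such that $\xi$ is optimal for $\ell$, acts on $\ell$ by
$1$, and satisfies $\tr\xi^2=t$. We call $C_t$ the {\bf centre} of $S_t$.
Forgetting $\xi$ gives a morphism $j:C_t\to S_t$. Over a chart, $j$ is a
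disjoint union of morphisms
\begin{equation}\label{localj}
[B_U/L]\longrightarrow[Y_U/P]\,,
\end{equation}
one for each conjugacy class of optimal $\xi$ with $\tr\xi^2=t$.

For any good stack, let $e(-)$ be the largest dimension of the
representation $V$ of a chart. Thus $e(X)=\dim X+d$.

\begin{prop}\label{smaller}
The stacks $X'$ and $C_t$ are good and polarized. Unless they are empty,
they satisfy $e(X')<e(X)$ and $e(C_t)<e(X)$.
\end{prop}
\begin{pf}
Over $M\setminus\pi(Z)$ we have $X'=X$. Over a chart centred on $\pi(Z)$,
the stack $X'$ is the restriction to $U$ of the quotient stack of
$V_0\times\O(-1)|_{\pp(N)^{ss}}$. This is the semistable locus of
$\tilde V$ for $\O(-E)$. Its geometric invariant theory quotient is
projective over $V\git G$, and a power of $\O(-E)$ descends to a
relatively ample line bundle.

Similarly, by (K2), $B$ has a good quotient by $L$ which is projective
over $V\git G$. The linearization comes from a rational line bundle
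defined on all of $C_t$, namely
$$\O(1)\otimes\bigotimes_a(\det\nN^a)^{a/t}\,,$$
where the $\nN^a$ are the eigenbundles of the tautological endomorphism
$\xi$.

In both cases the local quotients are good moduli spaces by Luna's slice
theorem \cite{Lu}. They glue, and so do the descended line bundles. We
obtain good moduli spaces projective over $M$, which are in class $\cC$
by (C1).

The substack $X'\setminus E=\pi^{-1}(M\setminus\pi(Z))$ is dense in $X'$.
So the polarization of $X$ pulls back to a polarization of $X'$. The
morphism $C_t\to Z$ is representable, so $\theta_Z$ polarizes $C_t$.

If $G^0$ fixes a line in $N$, it acts on that line by a nontrivial
character, and the line is unstable. So all stabilizers of $X'$ have
dimension less than $d$, and $e(X')<e(X)$. The charts of $C_t$ are slices
in $B$, and $\dim B<\dim V$.
\end{pf}

\section{The Hodge Decomposition}

\subsection{Stabilizers of constant dimension}

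\begin{prop}\label{base}
Let $X$ be good, connected and polarized, with $Z=X$. Then $X$ is pure.
\end{prop}
\begin{pf}
By Lemma~\ref{strong} there is a strong polarization $\theta$. In every
chart $G^0$ acts trivially on $W$. So $M$ has finite quotient
singularities, and (C2) applies to it.

We begin by removing the monodromy. The identity components of the
stabilizers form a locally trivial family of groups over $X$, with fibre
$G^0$. Its monodromy in the outer automorphism group of $G^0$ preserves
the positive definite form $\theta$ on the lattice of central
cocharacters. Hence it is finite. The finite \'etale cover on which it
becomes trivial is good by (C1). By Lemma~\ref{retract} we may replace
$X$ by this cover.

Now in each chart $G$ acts on $G^0$ by inner automorphisms. The sheaf
$R^\ast\pi_\ast\rr$ is constant, with fibre
$$H^\ast(BG^0,\rr)=\rr[\chi_1,\ldots,\chi_n]\otimes
H^\ast(BG_\ad,\rr)\,.$$
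Here $G_\ad$ is the adjoint group of $G^0$, and the $\chi_i$ have degree
two. The structure group of our family of groups is $G_\ad$, so we have a
morphism $X\to BG_\ad$. Hence every element of $H^{2k}(BG_\ad,\rr)$
extends to a real class in $F^kH^{2k}(X)$.

We claim that each $\chi_i$ extends to a real class in $F^1H^2(X)$.
Choose the basis $\chi_i$ so that $\theta$ restricts to
$\sum\chi_i^2+\theta_\ad$, with $\theta_\ad\in H^4(BG_\ad,\rr)$. In the
Leray spectral sequence of $\pi$ the odd rows vanish, so $d_2=0$. Put
$\delta_i=d_3\chi_i\in H^3(M,\rr)$. Both $\theta$ and $\theta_\ad$ are
defined on $X$, and therefore
$$0=d_3\sum\chi_i^2=2\sum\delta_i\otimes\chi_i
\quad\text{in}\quad H^3(M,\rr)\otimes H^2(BG^0,\rr)\,.$$
So all $\delta_i$ vanish, and $\chi_i$ extends to some
$u_i\in H^2(X,\rr)$.

The differential of (\ref{cartan}) is zero in our charts, so that
\begin{equation}\label{direct}
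R^q\pi_\ast\Omega^p=\tilde\Omega^{p-q}\otimes H^{2q}(BG^0)\,.
\end{equation}
In particular $H^2(X,\O)=H^2(M,\O)$. By (C2), the map
$H^2(M,\rr)\to H^2(M,\O)$ is onto. Subtracting from $u_i$ a real class
pulled back from $M$, we make its image in $H^2(X,\O)$ vanish. Then
$u_i\in F^1$, which proves the claim.

Taking products, we obtain real classes
$x_\alpha\in F^{k_\alpha}H^{2k_\alpha}(X)$ which restrict to a basis of
$H^\ast(BG^0)$. Represent $x_\alpha$ by a cocycle in $F^{k_\alpha}$. Its
leading term lies in $H^{k_\alpha}(X,\Omega^{k_\alpha})$, and restricts
to the same basis element at every point. By (\ref{direct}),
multiplication by these leading terms gives quasi-isomorphisms
$$\bigoplus_\alpha\tilde\Omega^{p-k_\alpha}[-k_\alpha]
\longrightarrow R\pi_\ast\Omega^p\,.$$
So multiplication by the $x_\alpha$ is a filtered quasi-isomorphism
$$\bigoplus_\alpha R\Gamma(M,\tilde\Omega^\bullet)[-2k_\alpha]
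\longrightarrow R\Gamma(X,\Omega^\bullet)\,,$$
where the filtration on the summand $\alpha$ is shifted by $k_\alpha$. It
is real on cohomology, and finitely many summands contribute to each
degree. Purity follows from (C2).
\end{pf}

\subsection{The cohomology of a stratum}

\subsubsection*{Actions of $\Gm$}

\begin{lem}\label{weights}
Let $\Gm$ act on a smooth algebraic variety $T$. Let $D$ be a classically
open subset of the fixed locus, and $T^+$ the set of points whose limit
as $s\to0$ lies in $D$. Assume that $T^+$ is a submanifold, and that the
limit map $r:T^+\to D$ is continuous.

(i) The morphism $[D/\Gm]\to[T^+/\Gm]$ is a Hodge equivalence.

(ii) If $T^+$ is closed in an invariant open subset $T^\circ$, then
$[T^+/\Gm]$ has the Thom property in $[T^\circ/\Gm]$.
\end{lem}
\begin{pf}
By the Leray spectral sequence of $r$, both statements are local on $D$.
By the slice theorem, a point of $D$ has an invariant neighbourhood
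isomorphic to an invariant neighbourhood of zero in its tangent space.
Split the tangent space as $Q_+\times Q_0\times Q_-$, according to the
sign of the weights. An invariant neighbourhood of a small ball
$D'\subset D$ contains every point attracted to $D'$. So by excision we
may assume
$$T^\circ=Q_+\times D\times Q_-\,,\qquad T^+=Q_+\times D\,,$$
with $D$ a ball. Let $y_i$ and $z_1,\ldots,z_c$ be homogeneous linear
coordinates on $Q_+$ and $Q_-$.

Filter the forms on $(\Gm)^n\times T^\circ$ by the number of
differentials coming from $(\Gm)^n$. The $k$-th graded piece of
$\Omega^p$ is $\Lambda^k\cc^n$ tensored with the pullback of
$\Omega_{T^\circ}^{p-k}$. The cosimplicial vector space
$n\mapsto\Lambda^k\cc^n$ has one dimensional cohomology, in degree $k$.
So, by Eilenberg--Zilber, this piece computes the cohomology of the
equivariant vector bundle $\Omega_{T^\circ}^{p-k}$, shifted by $k$. The
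same holds with supports, and for $T^+$ and $D$. Restriction and
pushforward are linear over forms from $(\Gm)^n$, so they respect the
filtrations. It therefore suffices to prove the corresponding statements
for these equivariant vector bundles. On invariant Stein open sets, their
cohomology consists of the invariant sections.

An invariant holomorphic form on $Q_+\times D$ is a form on $D$, because
all $y_i$ and $dy_i$ have positive weight. This proves (i).

For (ii), cover the complement of $T^+$ by the Stein sets $\{z_i\ne0\}$.
Averaging over the unit circle commutes with the \v Cech differential. We
find that the cohomology with supports is concentrated in degree $c$,
where it consists of the invariant forms whose Laurent expansions involve
only strictly negative powers of every $z_i$. For $a\ge1$, the factors
$z_i^{-a}$ and $z_i^{-a-1}dz_i$ have positive weight, while
$z_i^{-1}dz_i$ has weight zero. So the invariant forms are exactly
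$$\omega\wedge\frac{dz_1}{z_1}\wedge\ldots\wedge\frac{dz_c}{z_c}\,,$$
with $\omega$ a holomorphic form on $D$. By Cauchy's formula this is, up
to a nonzero constant, the class of $i_\ast\omega$.
\end{pf}

\subsubsection*{Actions of $G$}

We return to the situation of Section~3.

\begin{prop}\label{centre}
The morphism $j:C_t\to S_t$ is a Hodge equivalence.
\end{prop}
\begin{pf}
The statement is local on $M$, so consider (\ref{localj}). Use $\lambda$
to regard $\Gm$ as a subgroup of $L$, and cover the two stacks by
$[B_U/\Gm]$ and $[Y_U/\Gm]$. On the $k$-th terms of the \v Cech nerves,
$j$ induces
$$[B_U\times(L/\Gm)^k\,/\,\Gm]\longrightarrow
[Y_U\times(P/\Gm)^k\,/\,\Gm]\,.$$
The action of $\Gm$ on $P/\Gm$ by left multiplication agrees with the
action by conjugation. So the first manifold is the fixed locus of the
second, and attracts all of it. Apply Lemma~\ref{weights}(i) and descent.
\end{pf}

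\begin{prop}\label{thomprop}
The stratum $S_t$ has the Thom property in $\{\nu\ge t\}$.
\end{prop}
\begin{pf}
Again we work locally on $M$, and with one conjugacy class of $\xi$ at a
time. Thus $\Sigma$ is a smooth closed subvariety of
$\tilde V^\circ=\{\nu\ge t\}\subset\tilde V$. We shall cover it by slices
to which Lemma~\ref{weights} applies.

Let $b\in B$, and let ${\mathfrak u}^-\subset\Gg$ be the sum of the
negative weight spaces of $\lambda$. By (K3), the tangent space of
$\Sigma$ at $b$ is the direct sum of that of $Y$ and of
${\mathfrak u}^-b$. In a $\Gm$-invariant affine neighbourhood of $b$ in
$\tilde V^\circ$, use homogeneous functions of negative weight to cut out
a subvariety $T$, smooth at $b$, whose tangent space is complementary to
${\mathfrak u}^-b$. These functions vanish at all points having a limit
in the neighbourhood. So $T$ contains the preimage under $r$ of a
neighbourhood of $b$ in $B$.

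Replace $T$ by an invariant open subset containing $b$, so that $T$ and
the map $G\times T\to\tilde V^\circ$ are smooth. Then $T$ is transverse
to $\Sigma$, and $T\cap\Sigma$ is smooth of the same dimension as $Y$.
The subset $T\cap Y$ is closed in $T\cap\Sigma$, and is open in the
irreducible variety $Y$. So it is a connected component of $T\cap\Sigma$.
Remove from $T$ the other components, and also the closed set of those
$y\in T\cap Y$ with $r(y)\notin T$. We have then arranged that
\begin{equation}\label{slice}
T\cap\Sigma=r^{-1}(T\cap B)\,.
\end{equation}

The morphisms $[T/\Gm]\to[\tilde V^\circ/G]$ are smooth and
representable. Finitely many of them cover a neighbourhood of
$[\Sigma/G]$. The fibred product of those given by $T_0,\ldots,T_k$ is
$[T'/\Gm]$, where $T'$ is the smooth variety
$$T'=\{(y,g_1,\ldots,g_k)\in T_0\times(G/\Gm)^k\mid
g_i^{-1}y\in T_i\text{ for all $i$}\}\,.$$
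Let $\Sigma'\subset T'$ be the preimage of $\Sigma$. Let $B'$ be the set
of fixed points of $T'$ with $y\in B$. It is open in the fixed locus by
(\ref{attract}).

We claim that $\Sigma'$ is the attracting set of $B'$. At a point of
$\Sigma'$, both $y$ and $g_i^{-1}y$ lie in $Y$, by (\ref{slice}). Hence
$g_i\in P/\Gm$, by (K3). So the point has a limit
$(r(y),\bar g_1,\ldots,\bar g_k)$, with $\bar g_i\in L/\Gm$, and this
limit depends continuously on the point. Since
$\bar g_i^{-1}r(y)=r(g_i^{-1}y)$, it lies in $T'$ by (\ref{slice}), and
hence in $B'$. Conversely, a point attracted to $B'$ has $y\in Y$, by
(\ref{attract}).

This description persists after restriction to any open
$U\subset V\git G$, because the map to $V\git G$ is invariant. By
Lemma~\ref{weights}(ii), the maps (\ref{thom}) are isomorphisms on every
term of the \v Cech nerve. Pushforward commutes with smooth pullback, so
descent and excision finish the proof.
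\end{pf}

\subsubsection*{The Euler class}

\begin{prop}\label{euler}
The pushforward from $H^\ast(S_t)$ to the cohomology of $\{\nu\ge t\}$ is
injective.
\end{prop}
\begin{pf}
It suffices to show that the Euler class of the normal bundle of $S_t$ is
not a zero divisor. By Proposition~\ref{centre} we may check this on each
component $C$ of $C_t$. Let $\epsilon\in H^{2c}(C)$ be the pullback of
the Euler class.

The lift $\xi'$ is defined on all of $C$, since $\theta_Z$ is a global
class. A fixed multiple of it generates a homomorphism from $\Gm$ to the
automorphism groups of $C$ which commutes with all arrows. This defines a
morphism $a:B\Gm\times C\to C$, restricting to the identity on $C$. Hence
$a^\ast:H^\ast(C)\to H^\ast(C)[u]$ is injective. If $w_1,\ldots,w_c$ are
the weights of $\Gm$ on the normal bundle, then
$$a^\ast\epsilon=w_1\cdots w_c\,u^c+\text{terms of lower degree in $u$}\,.$$
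All $w_i$ are nonzero by (\ref{attract}). So $a^\ast\epsilon$ is not a
zero divisor, and neither is $\epsilon$.
\end{pf}

\subsection{Conclusions}

\begin{them}\label{main}
Let $X$ be a smooth holomorphic Artin stack whose good moduli space is
compact and in class $\cC$. Assume that $X$ has a polarization. This is
automatic if the stabilizer of a generic closed point has trivial or
semisimple identity component.

Then the groups $\hh^q(X,\Lambda^pL_X)$ are finite dimensional, the Hodge
to de Rham spectral sequence degenerates at $E_1$, and its filtration
defines a pure Hodge structure of weight $k$ on $H^k(X,\qq)$. In
particular, (\ref{dec}) holds.
\end{them}
\begin{pf}
We must show that $X$ is pure. We use induction on $e(X)$, and may assume
that $X$ is connected. If $Z=X$, which is always the case when $e(X)=0$,
apply Proposition~\ref{base}.

Otherwise, $X'$ and all $C_t$ are pure, by Proposition~\ref{smaller} and
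induction. By Proposition~\ref{centre}, all $S_t$ are pure. Starting from
$X'$, adjoin the $S_t$ in order of decreasing $t$. By
Propositions~\ref{thomprop} and~\ref{euler}, Lemma~\ref{glue} applies at
every step. So $\tilde X$ is pure. By Lemma~\ref{retract}, so is $X$.
\end{pf}

The decomposition depends only on $F$ and the real structure. It is
therefore independent of the polarization, and is respected by cup
products and by all morphisms between such stacks. The odd Betti numbers
of $X$ are even.

\begin{cor}[formality]\label{formal}
Under the hypotheses of the theorem, the complex de Rham algebra of $X$
is formal.
\end{cor}
\begin{pf}
That purity implies formality is a known principle; see Cirici and Horel
\cite{CH}. We give the argument in our situation.

The Thom--Whitney totalization of the forms on $X_\bullet$ is a filtered
commutative algebra with a real structure, filtered quasi-isomorphic to
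$A(X)$. By degeneration it has a filtered contraction onto
$H=H^\ast(X)$. Homotopy transfer gives a minimal $C_\infty$-structure
$\mu$ on $H$ which preserves $F$. Its conjugate $\mu'$ preserves
$\overline F$. Both are models of the same algebra, so $\mu'=f\cdot\mu$
for a $C_\infty$-isomorphism $f$ whose linear part is the identity.

The higher components of $f$, and the operations of arity at least three,
have negative degree. So their Hodge types $(a,b)$ satisfy $a+b<0$, and
fall into three disjoint classes: $a\ge0$; $b\ge0$; and $a,b<0$. Each
class defines a subgroup of the isomorphisms with linear part the
identity. By induction on arity, factor $f=f_2f_3f_1$, with $f_i$ in the
$i$-th subgroup. Replacing $\mu$ by $f_1\cdot\mu$ and $\mu'$ by
$f_2^{-1}\cdot\mu'$, we may assume that $f=f_3$.

Let $k\ge3$, and suppose that $\mu_i=0$ for $3\le i<k$. Then
$\mu'_k-\mu_k$ is a sum of composites of $\mu_2$, which has type $(0,0)$,
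with higher components of $f$. So its types lie in the third class. Those
of $\mu_k$ lie in the first, and those of $\mu'_k$ in the second. Hence
$\mu_k=0$.
\end{pf}

\begin{cor}[equivariant case]
Let a reductive group $G$ act holomorphically on a complex manifold $Y$.
Suppose that the analytic Hilbert quotient $Y\git G$ exists, and is
compact and in class $\cC$. Then the conclusions of Theorem~\ref{main}
and Corollary~\ref{formal} hold for $H^\ast_G(Y)=H^\ast([Y/G])$.
\end{cor}
\begin{pf}
The stack $[Y/G]$ is good by the slice theorem, and polarized by
Example~\ref{quot}.
\end{pf}

For example, $Y$ may be the semistable locus of a Hamiltonian action on
any K\"ahler manifold, compact or not, for which the zero level of the
moment map is compact. The quotient is then a compact K\"ahler space
\cite{HeL,HHL}.

\begin{prop}[necessity]\label{sharp}
Let $X\to Y$ be a $\Gm$-gerbe as in Example~\ref{gerbe}, with $Y$
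connected. The following are equivalent:

(i) $X$ is pure,

(ii) the class $\delta\in H^3(Y,\qq)$ vanishes,

(iii) $X$ has a polarization.
\end{prop}
\begin{pf}
We know that (ii) implies (iii), and that (iii) implies (i). Assume (i).
The stack $Y$ is pure by Theorem~\ref{main}. So
$H^3(Y,\rr)\to H^3(X,\rr)$ is a morphism of Hodge structures of odd
weight, and its kernel has even dimension. By the Leray spectral
sequence, this kernel is spanned by $\delta$.
\end{pf}

\begin{numex}\label{fail}
Let $M$ be the product of an elliptic curve and $\pp^1$. Then
$H^2(M,\O^\ast)=H^3(M,\zz)=\zz^2$. By Proposition~\ref{sharp}, no
nontrivial $\Gm$-gerbe over $M$ is pure.

A basis of this group defines a gerbe $X\to M$ banded by $(\Gm)^2$. This
is a good stack. Transgression from $H^2(B(\Gm)^2)$ to $H^3(M)$ is
injective, so $\dim H^2(X)=\dim H^2(M)=2$. On the other hand,
(\ref{cartan}) gives an exact sequence
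$$0\longrightarrow H^1(M,\Omega^1)\longrightarrow H^1(X,\Omega^1)
\longrightarrow\cc^2\longrightarrow H^2(M,\Omega^1)\,.$$
The outer groups have dimensions $2$ and $1$. So
$\dim H^1(X,\Omega^1)\ge3$, and (\ref{hdr}) does not degenerate.
\end{numex}

\begin{caveat}
Outside the situation of Proposition~\ref{sharp}, we do not claim that
every pure good stack has a polarization.
\end{caveat}

\begin{rmk}
Suppose that a stack as in Theorem~\ref{main} has a cofoliation, realized
by a Stein groupoid. The complex $K$ of \cite{B} computes de Rham
cohomology with the differential $\phi+\partial+d+\iota$, and computes
Hodge cohomology with the differential $\phi+\partial$. By the theorem,
the two answers are canonically isomorphic. So the cohomology of $X$ can
be read off from the coherent part of $K$ alone.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R.~Bott. The Yang--Mills equations over
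Riemann surfaces. {\em Philos. Trans. Roy. Soc. London Ser. A} 308
(1983).

\bibitem{B} K.~Behrend. On the de Rham cohomology of differential and
algebraic stacks. {\em Adv. Math.} 198 (2005).

\bibitem{CH} J.~Cirici and G.~Horel. Mixed Hodge structures and formality
of symmetric monoidal functors. {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 53
(2020).

\bibitem{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan. Real
homotopy theory of K\"ahler manifolds. {\em Invent. Math.} 29 (1975).

\bibitem{ER} D.~Edidin and D.~Rydh. Canonical reduction of stabilizers
for Artin stacks with good moduli spaces. {\em Duke Math. J.} 170 (2021).

\bibitem{F} A.~Fujiki. Closedness of the Douady spaces of compact
K\"ahler spaces. {\em Publ. Res. Inst. Math. Sci.} 14 (1978).

\bibitem{HL} D.~Halpern-Leistner. On the structure of instability in
moduli theory. arXiv:1411.0627.

\bibitem{HLP} D.~Halpern-Leistner and D.~Pomerleano. Equivariant Hodge
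theory and noncommutative geometry. {\em Geom. Topol.} 24 (2020).

\bibitem{HHL} P.~Heinzner, A.~Huckleberry and F.~Loose. K\"ahlerian
extensions of the symplectic reduction. {\em J. Reine Angew. Math.} 455
(1994).

\bibitem{HeL} P.~Heinzner and F.~Loose. Reduction of complex Hamiltonian
$G$-spaces. {\em Geom. Funct. Anal.} 4 (1994).

\bibitem{Ke} G.~Kempf. Instability in invariant theory. {\em Ann. of
Math.} 108 (1978).

\bibitem{Kin} T.~Kinjo. Decomposition theorem for good moduli morphisms.
arXiv:2407.06160.

\bibitem{K1} F.~Kirwan. {\em Cohomology of quotients in symplectic and
algebraic geometry}. Princeton University Press, 1984.

\bibitem{K2} F.~Kirwan. Partial desingularisations of quotients of
nonsingular varieties and their Betti numbers. {\em Ann. of Math.} 122
(1985).

\bibitem{KP} D.~Kubrak and A.~Prikhodko. Hodge-to-de Rham degeneration
for stacks. arXiv:1910.12665.

\bibitem{Li} S.~Lillywhite. Formality in an equivariant setting. {\em
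Trans. Amer. Math. Soc.} 355 (2003).

\bibitem{Lu} D.~Luna. Slices \'etales. {\em M\'em. Soc. Math. France} 33
(1973).

\bibitem{N} L.~Ness. A stratification of the null cone via the moment
map. {\em Amer. J. Math.} 106 (1984).

\bibitem{PS} C.~Peters and J.~Steenbrink. {\em Mixed Hodge structures}.
Springer, 2008.

\bibitem{Sn} D.~Snow. Reductive group actions on Stein spaces. {\em Math.
Ann.} 259 (1982).

\bibitem{T} C.~Teleman. The quantization conjecture revisited. {\em Ann.
of Math.} 152 (2000).

\bibitem{V} J.~Varouchas. K\"ahler spaces and proper open morphisms. {\em
Math. Ann.} 283 (1989).

\end{thebibliography}
\end{document}
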